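\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\mfv}{\textsc{mfv}}
\newcommand{\APPROX}{\texttt{APPROX}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\TQ}{\langle T,Q\rangle}

\title{Regulating uncoordinated matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When every vertex of a graph selfishly picks a neighbor as its partner, the pairs formed at equilibrium can be far fewer than in a maximum matching. A regulator may therefore wish to dictate the choice of as few vertices as possible, so that all remaining equilibria are maximum matchings. Escoffier, Gourv\`es and Monnot proved that this problem is NP-hard and that a greedy algorithm approximates it within a factor of $6$. We give a short, self-contained proof of their theorem, based on a description of the graph that any feasible solution leaves unforced. The proof also shows that the exact ratio of their algorithm is $4$.
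\end{abstract}

\section{Introduction}

Consider the following game on a simple graph $G$. Each vertex is a player and selects one of its neighbors. Two players who select each other form a pair and receive utility $1$, and everybody else receives $0$. The best outcome for the group is a maximum matching, but an equilibrium can be much worse: in a complete graph, a single pair is stable if all the other players point at it.

A regulator can prevent this by imposing their choice on some players. The \emph{minimum forced vertices} problem (\mfv) asks for the smallest such intervention after which every equilibrium is a maximum matching.

\subsection{Related work}

Roughgarden \cite{R04} studied what a leader can achieve by controlling part of a selfish population. Kaporis and Spirakis \cite{KS09} called the least control that secures an optimal outcome the \emph{price of optimum}. The \mfv\ problem was introduced in this spirit by Escoffier, Gourv\`es and Monnot \cite{EGM10}. A journal version is \cite{EGM17}; our numbering and comparisons refer to \cite{EGM10}. Their main result (Corollary 2 there) is that an algorithm named \APPROX\ has ratio $6$ in general graphs. We know of no better ratio and of no different analysis.

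Their proof multiplies two factors. The algorithm loses a factor $2$ against the best solution compatible with the maximum matching it has chosen, and that choice of matching loses a factor $3$. Most of the work goes into the second factor. It rests on a characterization of infeasibility by eight \emph{diminishing configurations}, three successive normalizations of an optimal solution, and a case analysis of the symmetric difference of two maximum matchings.

When nobody is forced, the sets of players matched at equilibrium are the paired-dominating sets of Haynes and Slater \cite{HS98}. The cycles $C_3$ and $C_5$, which are exceptional below and in \cite{EGM10}, also appear among the extremal graphs of \cite{HS98}.

\subsection{Our results}

We prove that \APPROX\ is a $4$-approximation in general graphs (Corollary~\ref{cor:main}), and that $4$ is attained. The algorithm, the argument for its feasibility and the hardness reduction are those of \cite{EGM10}. What is new is the proof of the ratio.

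We compare the algorithm directly with an arbitrary feasible solution, which is never modified. This needs only a necessary condition for feasibility. Lemma~\ref{lem:paths}, a relative of the smallest diminishing configurations, looks at augmenting paths of length $1$ and $3$. It implies that, once the forced vertices and the leaves are deleted, each component is a star, a triangle, or a bipartite graph with one side always matched (Lemma~\ref{lem:structure}). Then, if $Q$ is the forced set, the iterations of the algorithm can be charged to distinct members of a set of at most $2|Q|$ vertices (Section~\ref{sec:proof}). The only outside result used for the approximation is that a maximum matching can be computed in polynomial time \cite{E65}.

The factor $3$ theorem of \cite{EGM10} is no longer needed, but we recover it as a by-product in Section~\ref{sec:concl}.

\section{The strategic game and the optimization problem}

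Let $G=(V,E)$ be a simple connected graph with at least one edge. We write $N(v)$ for the neighborhood of $v$. Degrees always refer to $G$, and a \emph{leaf} is a vertex of degree $1$. In a \emph{state} $S$, each vertex $v$ \emph{selects} a vertex $S_v\in N(v)$. Two vertices that select each other form a \emph{pair} and are \emph{matched}.

A \emph{solution} $\TQ$ consists of a set $Q$ of \emph{forced} vertices and a choice $T_q\in N(q)$ for each $q\in Q$. An \emph{equilibrium} of $\TQ$ is a state that agrees with $T$ on $Q$ and in which no vertex outside $Q$ gains by changing its choice. The last condition says exactly that
\begin{equation}\label{eq:E}
\text{every unforced vertex that is selected by somebody is matched.}\tag{E}
\end{equation}
The solution is \emph{feasible} if the pairs of each of its equilibria form a maximum matching of $G$. The \mfv\ problem is to find a feasible solution minimizing $|Q|$, and $\opt(G)$ denotes the minimum.

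If nobody is forced, then by \eqref{eq:E} every vertex has a matched neighbor. This requires one pair in $C_3$ and two pairs in $C_5$. So in these two graphs the empty solution is optimal, and \APPROX\ returns it. \emph{From now on $G$ is neither $C_3$ nor $C_5$.}

Throughout, $M$ is a maximum matching of $G$. A vertex $v$ is \emph{covered} if it lies on an edge of $M$, in which case $\bar v$ denotes its \emph{mate}, and it is \emph{exposed} otherwise. The word ``matched'' is reserved for states. Recall that a maximum matching has no augmenting path; in particular, all neighbors of an exposed vertex are covered.

\section{Feasible solutions of the \mfv\ problem}\label{sec:feasible}

We begin with the test by which our own solutions will be shown feasible.

\begin{lemma}\label{lem:test}
Let $Q'$ be a set of covered vertices that meets every edge of $E\setminus M$ joining two covered vertices. Force the vertices of $Q'$ to select their mates. If this solution is infeasible, then it has an equilibrium $S$ in which both ends of some edge $uv\in M$ are unmatched. Moreover $S_u\ne v$ and $S_v\ne u$, so $u$ and $v$ are neither leaves nor members of $Q'$.
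\end{lemma}

\begin{proof}
Take an equilibrium $S$ with fewer than $|M|$ pairs. By the hypothesis on $Q'$, no pair meets two edges of $M$, so some $uv\in M$ meets no pair. If $S_u=v$, then $v$ would be matched, either because it is forced to select $u$ or by \eqref{eq:E}. Likewise $S_v\neq u$.
\end{proof}

Now let $\TQ$ be an arbitrary feasible solution. A leaf $\ell$ has no more choice than a forced vertex, so we write $T_\ell$ for its neighbor. Call a vertex \emph{fixed} if it is in $Q$ or is a leaf, and \emph{free} otherwise. A free vertex is \emph{pinned} if it equals $T_r$ for some fixed $r$, and \emph{loose} otherwise. Note that a loose vertex is not adjacent to a leaf.

\begin{lemma}\label{lem:paths}
Let $x$ and $y$ be vertices that are not pinned, and suppose that either
\begin{itemize}
\item[(a)] $x$ and $y$ are loose and adjacent, and each has a fixed neighbor; or
\item[(b)] there is a path $(x,u,v,y)$ such that the choices $S_x=u$, $S_u=v$, $S_v=u$, $S_y=v$ agree with $T$ at fixed vertices.
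\end{itemize}
Then $x$ and $y$ are loose, and some loose vertex $z$ has $N(z)=\{x,y\}$, with $z\notin\{u,v\}$ in case (b).
\end{lemma}

\begin{proof}
We build a state. The fixed vertices follow $T$. In case (a), $x$ and $y$ select fixed neighbors, and in case (b) we make the four listed choices. Let $Y$ be the set of loose vertices in $\{x,y\}$. So far nobody selects a vertex of $Y$.

Suppose that each remaining vertex has a neighbor outside $Y$, and let it select one. Then, while some unmatched free vertex is selected, let it move by selecting one of its selectors. A move creates a pair and destroys none. A selected leaf is always matched, so we end at an equilibrium.

A vertex can move to $x$ only if $x$ selects it, and $x$ can move only if it is free and selected; the same holds for $y$. But the vertices selected by $x$ and $y$ are fixed or matched, so they never move. By induction, $x$ and $y$ never move and no vertex of $Y$ is ever selected. Thus $x$ and $y$ end unmatched, and $(x,y)$ or $(x,u,v,y)$ is an augmenting path for the final pairs. This contradicts feasibility.

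Hence some remaining vertex $z$ has $N(z)\subseteq Y$. Being free, $z$ has degree at least $2$, so $N(z)=Y=\{x,y\}$. It has no fixed neighbor, so it is loose.
\end{proof}

By a \emph{component} we mean a connected component of the subgraph induced by the free vertices. A component is \emph{mixed} if it contains a pinned vertex, and \emph{loose} otherwise.

\begin{lemma}\label{lem:structure}
\begin{itemize}
\item[(i)] Each edge of a mixed component has one pinned end and one loose end.
\item[(ii)] A loose component does not contain two disjoint edges.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be pinned, say $p=T_r$, and let $v$ be a free neighbor of $p$. If $v=T_y$ for a fixed $y$, or if $v$ has a loose neighbor $y$, then the path $(r,p,v,y)$ contradicts Lemma~\ref{lem:paths}(b), since $r$ is not loose. So $v$ is loose and all its free neighbors are pinned. The claim follows by connectivity.

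(ii) Otherwise the component, being connected, contains a path $(x_1,x_2,x_3,x_4)$. Lemma~\ref{lem:paths}(b) closes it into a $5$-cycle through a loose vertex $x_5$ of degree $2$. Apply the lemma again to $(x_2,x_3,x_4,x_5)$. The resulting vertex $z$ is a neighbor of $x_5$ other than $x_4$, so $z=x_1$, and $x_1$ has degree $2$. Continuing around the cycle, all five vertices have degree $2$. Hence $G=C_5$, which we excluded.
\end{proof}

\section{Complexity and approximation}

\subsection{Hardness}

For completeness we include the reduction of \cite{EGM10}.

\begin{theorem}[\cite{EGM10}]\label{thm:hard}
The \mfv\ problem is NP-hard, and at least as hard to approximate as \textsc{vertex cover}, even in graphs with a perfect matching.
\end{theorem}

\begin{proof}
Let $F$ be a connected graph with at least one edge. Obtain $G$ by attaching a new leaf to each vertex of $F$, and let $M$ consist of the new edges. By Lemma~\ref{lem:test}, forcing a vertex cover of $F$ to follow $M$ is feasible. Conversely, if $\TQ$ is feasible, the vertices of $F$ outside $Q$ are pinned, hence pairwise nonadjacent by Lemma~\ref{lem:structure}(i). So $Q\cap V(F)$ is a vertex cover of $F$.
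\end{proof}

\subsection{General graphs}

\APPROX\ starts from any maximum matching $M$ with two properties:
\begin{itemize}
\item[(M1)] if a vertex is adjacent to a leaf, then its mate is a leaf;
\item[(M2)] no exposed vertex $z$ has $N(z)=\{u,v\}$ with $uv\in M$.
\end{itemize}
To find one, take any maximum matching. While an exposed vertex $w$ has a neighbor $u$ with $\deg w<\deg\bar u$, replace $u\bar u$ by $uw$. The total degree of the covered vertices decreases, so there are at most $2|E|$ exchanges. At the end, the neighbor of an exposed leaf has a leaf as its mate, which gives (M1). A violation of (M2) would have $\deg u=\deg v=2$, that is, $G=C_3$.

Let $W$ be the set of covered vertices with at least two covered neighbors. Initially no vertex is marked.
\begin{description}
\item[Step 1.] While there is an edge $uv$ with $u,v\in W$ both unmarked, mark $u$ and $v$.
\item[Step 2.] While there is a path $(v,u,w,t)$ such that $uv\in M$, $v$ is not a leaf, $w$ is exposed and $u,v,t$ are unmarked, mark $u$ and $t$.
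\item[Output.] Force each marked vertex to select its mate.
\end{description}
All marked vertices are covered, and the running time is polynomial.

Every run of the algorithm as stated in \cite{EGM10} is a run of this one. The matching prepared there satisfies (M1) and (M2). The first two forcing rules there are the cases $uv\notin M$ and $uv\in M$ of Step 1, and the third is Step 2. Their extra preprocessing of $5$-cycles is allowed but not needed.

\begin{theorem}\label{thm:feasible}
The output of \APPROX\ is feasible.
\end{theorem}

\begin{proof}
An edge of $E\setminus M$ joining two covered vertices has both ends in $W$, so it has a marked end. Suppose the output is infeasible, and take $S$ and $uv$ from Lemma~\ref{lem:test}. Since $u$ and $v$ are unmarked, one of them, say $u$, is outside $W$. Then $w=S_u\ne v$ is exposed, hence unmarked, and by \eqref{eq:E} it is matched with some $t\notin\{u,v\}$. Marked vertices select covered vertices, so $t$ is unmarked. As $v$ is not a leaf, Step 2 still applies to $(v,u,w,t)$, a contradiction.
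\end{proof}

\begin{theorem}\label{thm:count}
For every feasible solution $\TQ$, Steps 1 and 2 perform at most $2|Q|$ iterations in total.
\end{theorem}

The proof occupies the next section. Each iteration marks two vertices, so Theorems~\ref{thm:feasible} and~\ref{thm:count} give the main result.

\begin{corollary}\label{cor:main}
In every graph, \APPROX\ finds in polynomial time a feasible solution of \mfv\ with at most $4\,\opt(G)$ forced vertices.
\end{corollary}

The ratio $4$ is attained. Take a $4$-cycle $(q_1,p_1,q_2,p_2)$, and attach to each $q_i$ two pendant paths $(q_i,a_i,b_i,c_i)$ and $(q_i,d_i,e_i)$. The six edges $q_ia_i$, $b_ic_i$, $d_ie_i$ form a matching $M$, which is maximum because the six vertices $q_i,b_i,d_i$ meet all edges. It satisfies (M1) and (M2). Step 1 may choose the four edges $a_ib_i$ and $q_id_i$, marking eight vertices. Yet it suffices to force $q_i$ to select $p_i$ for $i=1,2$: by \eqref{eq:E}, the six pairwise nonadjacent vertices $p_i,b_i,d_i$ are then always matched.

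\section{A proof of Theorem \ref{thm:count}}\label{sec:proof}

Let $\TQ$ be feasible, with the terminology of Section~\ref{sec:feasible}, and let $M$ satisfy (M1). A loose component is \emph{open} if it contains a covered vertex whose mate lies outside it, and \emph{closed} otherwise. Let $X$ consist of one such vertex from each open component, together with all the covered loose vertices of the mixed components.

\begin{lemma}\label{lem:X}
$|X|\le|Q|$.
\end{lemma}

\begin{proof}
Let $x\in X$. Its mate $\bar x$ is fixed or pinned, by the choice of $x$ or by Lemma~\ref{lem:structure}(i). It is not a leaf, since $x$ is loose. It is not adjacent to a leaf either, by (M1), since $x$ is not a leaf. So there is a vertex $q\in Q$ such that either $\bar x=q$, or $\bar x=T_q$ and $T_q$ is free. Map $x$ to such a $q$.

Suppose that distinct $x,y\in X$ have the same image $q$, say $\bar x=q$ and $\bar y=T_q$. Lemma~\ref{lem:paths}(b), applied to $(x,q,T_q,y)$, gives a loose common neighbor $z$ of $x$ and $y$. By Lemma~\ref{lem:structure}(i) the component of $x,z,y$ is loose, so it has at most one vertex in $X$. This contradiction shows that the map is injective.
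\end{proof}

A closed component contains the mates of its covered vertices, and by Lemma~\ref{lem:structure}(ii) it contains at most one edge of $M$. Its outside neighbors are fixed and are not leaves, so they lie in $Q$. This proves the following.
\begin{itemize}
\item[$(*)$] If a closed component $K$ contains two covered vertices $u$ and $v$, then $uv\in M$, the rest of $K$ is exposed, and every other covered vertex with a neighbor in $K$ belongs to $Q$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In either step, call $uv$ the \emph{edge} of the iteration. These edges are pairwise disjoint: Step 1 marks both ends of its edge, and Step 2 uses distinct edges of $M$ whose ends were unmarked. Their ends are covered and are not leaves, so each of them meets $Q$ or lies in a component. By Lemma~\ref{lem:X}, it suffices to charge the iterations to distinct vertices of $Q\cup X$.

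\medskip\noindent
\emph{Case A: $uv$ meets $Q$.} Charge $u$ if $u\in Q$, and $v$ otherwise.

\medskip\noindent
\emph{Case B: $uv$ lies in a mixed component.} Charge its loose end, which is in $X$.

\medskip\noindent
\emph{Case C: $uv$ lies in an open component.} Charge the vertex of $X$ in that component.

\medskip\noindent
\emph{Case D: $uv$ lies in a closed component $K$.} Here $u$ and $v$ cannot both have a fixed neighbor, since the vertex $z$ of Lemma~\ref{lem:paths}(a) would lie in $K$ and, by $(*)$, violate (M2). So by $(*)$ they are not both in $W$, and the iteration belongs to Step 2, with a path $(v,u,w,t)$. Let $s\neq u$ be a neighbor of $v$. Since $M$ has no augmenting path $(s,v,u,w)$, either $s=w$, or $s$ is covered and hence in $Q$. If $w$ were fixed, $u$ and $v$ would therefore both have a fixed neighbor. So $w\in K$, and $t\in Q$ by $(*)$. Charge $t$.

\medskip
No vertex is charged twice in Cases A--C, because the edges are disjoint and an open component contains at most one of them, by Lemma~\ref{lem:structure}(ii). Now let $t$ be charged in Case D, by the iteration that marks it. Any other iteration charging $t$ does so without marking it. It must then fall under Case A and belong to Step 2, with a path $(v',u',w',t')$ where $v'=t$ and $u'\notin Q$. We have $w'=w$, for otherwise $(w,v',u',w')$ would be an augmenting path for $M$. So $u'$ is a covered vertex, different from $u$ and $v$, with a neighbor in $K$. By $(*)$, $u'\in Q$, a contradiction.
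\end{proof}

\section{Conclusion}\label{sec:concl}

The analysis above never bounds the cost of committing to a prescribed matching. That bound, Theorem 5 of \cite{EGM10}, has an interest of its own, and it follows from the same lemmas. Note that a matching covering all the leaves satisfies (M1).

\begin{proposition}
Let $M$ be a maximum matching satisfying (M1). There is a feasible solution with at most $3\,\opt(G)$ forced vertices that has $M$ as the set of pairs of one of its equilibria.
\end{proposition}

\begin{proof}
Let $\TQ$ be optimal, and define $X$ as above. Put in $Q'$ the covered vertices of $Q$ and the vertices of $X$ in mixed components. For each open component that has an edge joining two covered vertices, add both ends of one such edge. Then $|Q'|\le|Q|+2|X|\le3|Q|$. Force $Q'$ to follow $M$. Any state in which all covered vertices select their mates is an equilibrium whose set of pairs is $M$.

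By Lemma~\ref{lem:structure}, an edge that joins two covered vertices and misses $Q'$ contains a leaf or lies in a closed component. In both cases it belongs to $M$, so Lemma~\ref{lem:test} applies. Suppose the new solution is infeasible, and take $S$ and $uv$ from that lemma. Then $uv$ lies in a closed component $K$. By $(*)$, the other vertices of $K$ are exposed and have all their neighbors in $Q'\cup\{u,v\}$, so they too are unmatched in $S$. As $K$ misses $Q'$, condition \eqref{eq:E} shows that no vertex of $K$ is selected. Thus each vertex of $K$ has a neighbor outside $K$, which is fixed for $\TQ$. But Lemma~\ref{lem:paths}(a) then gives $z\in K$ with $N(z)=\{u,v\}$, a contradiction.
\end{proof}

By Theorem~\ref{thm:hard}, a constant ratio below $2$ for \mfv\ would give one for \textsc{vertex cover}. We do not know whether ratio $2$ can be reached in general graphs. The example after Corollary~\ref{cor:main} shows that going below $4$ requires a change in the algorithm.

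\end{document}
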